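\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dirs}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Cand}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\err}{err}

\title{Computing Nearly Instance-Optimal Polytope Approximations\\ in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $n$ points $P$ in $\R^d$ and a budget $k$, and we wish to approximate the convex hull $\ch(P)$ as well as the budget permits. The \emph{$L_p$-error} of a subset $C\subseteq P$ is the $L_p$ norm, over all directions, of the amount by which the projection of $C$ falls short of that of $P$. For $p=1$ it is half the loss in mean width. For every fixed $d$, integer $p\ge1$, and $\delta>0$, we give a polynomial-time algorithm that selects at most $k$ points whose $L_p$-error is within a factor $1+\delta$ of the minimum. We also compute, in polynomial time, a polytope with at most $k$ facets that contains $P$ and whose \emph{excess volume} over $\ch(P)$ is within a factor $1+\delta$ of the minimum. The budget is part of the input and is never exceeded, and no smoothness or fatness is assumed. To our knowledge, no constant-factor approximation had been published for either problem in any dimension $d\ge3$.

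Both algorithms use local search. They rest on an exchange theorem: the pieces of any two piecewise-linear convex approximations from below of a convex function can be split into groups of constant size that can be swapped almost independently.
\end{abstract}

\section{Introduction}

Replacing a convex hull by a simpler polytope is a basic step in geometric approximation. For a finite set $P\subset\R^d$, let $h_P(v)=\max_{q\in P}\langle q,v\rangle$ be its support function, and let $\omega_P(v)=h_P(v)+h_P(-v)$ be its width in direction $v$. A subset $C\subseteq P$ falls short of $P$ in direction $v$ by $h_P(v)-h_C(v)$. It is an \emph{$\eps$-kernel} if this shortfall is at most $(\eps/2)\omega_P(v)$ for every $v$. Kernels of size $O(\eps^{-(d-1)/2})$ always exist~\cite{AHV}, but a particular input may admit a far better trade-off between size and error. Agarwal and Har-Peled~\cite{AH} asked for the best trade-off on the given input, that is, for an \emph{instance-optimal} kernel, and they gave fast exact algorithms in the plane.

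We study this question in every fixed dimension, for errors that are integrated rather than maximized. Let $\sigma$ be the uniform probability measure on the unit sphere $\dirs$. The \emph{$L_p$-error} of $C\subseteq\ch(P)$ is
\[
  \err_p(C)=\Bigl(\int_{\dirs}\bigl(h_P(v)-h_C(v)\bigr)^p\,d\sigma(v)\Bigr)^{1/p}.
\]
Thus $2\err_1(C)$ is the difference between the mean widths of $P$ and $C$, and $\err_p(C)$ tends to the Hausdorff distance between the two hulls as $p\to\infty$. The \emph{excess volume} of a polytope $Q\supseteq P$ is $\vol(Q\setminus\ch(P))$. Mean width for inscribed polytopes and volume for circumscribed ones are two of the classical criteria of best approximation in convex geometry~\cite{Gru,GG}.

Our goal is to approximate the \emph{error} itself. This is much more demanding than approximating the total volume of $Q$, or the mean width of $C$. A constant number of facets or points already brings those quantities within a factor $1+\delta$ of optimal, so such a guarantee says nothing about how a large budget should be spent.

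\paragraph{Related work.}
In the plane, the mean width is proportional to the perimeter. The inscribed $k$-gon of maximum perimeter~\cite{BDDG} and the circumscribed $k$-gon of minimum area~\cite{ACY} have been computable in polynomial time since 1985. These algorithms, like those of~\cite{AH}, rely on the cyclic order of the boundary.

For $d\ge3$, the guarantees we know of for volume and mean width are asymptotic or worst-case. Gruber~\cite{Gru} and Glasauer and Gruber~\cite{GG} determined the asymptotics of the optimal error for a fixed smooth body as $k\to\infty$. Greedy deletion of vertices or facets has good worst-case error~\cite{RSW,LR}. Jacobson~\cite{Jac} recently developed it into a practical heuristic for choosing $k$ facets of small excess volume in $\R^3$. In databases, Zeighami and Wong~\cite{ZW} studied a close relative of $\err_1$, the average regret ratio, for arbitrary distributions of directions.

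For the maximum error, minimizing the number of points is a hitting-set problem for halfspaces, and polytope approximation is NP-hard already in $\R^3$~\cite{DG}. Clarkson~\cite{Cla} approximated the optimal size within a logarithmic factor in fixed dimension. In $\R^3$, hitting halfspaces admits a constant-factor approximation~\cite{BG} and a polynomial-time approximation scheme (PTAS)~\cite{MR}. These algorithms exceed the optimal size. The last two also depend on the planarity of three-dimensional polytopes, whereas in $\R^4$ every two vertices may be adjacent.

The work closest to ours in method is the local-search PTAS for $k$-means in fixed dimension, due to Friggstad, Rezapour and Salavatipour~\cite{FRS} and to Cohen-Addad, Klein and Mathieu~\cite{CKM}. Under the standard lifting, $k$-means approximates one specific convex function, the paraboloid. For a general convex function, the role of the squared distance is played by a Bregman divergence. It need not be symmetric or satisfy any approximate triangle inequality.

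\paragraph{Our results.}
Fix $d$, an integer $p\ge1$, and $\delta\in(0,1/2)$. The input has rational coordinates and includes $k$. The following algorithms are deterministic and take time polynomial in the bit length of the input.
\begin{enumerate}[label=(\Alph*)]
\item \textsc{$L_p$-kernels.} We select at most $k$ points of $P$ whose $L_p$-error is at most $1+\delta$ times that of the best $k$ points (Section~\ref{sec:kernel}). The same holds if the points may be placed anywhere in $\ch(P)$, and for an affine-invariant version of the error.

\item \textsc{Enclosing polytopes.} We compute a polytope with at most $k$ facets that contains $P$ and has at most $1+\delta$ times the minimum excess volume (Section~\ref{sec:volume}). The halfspaces may be arbitrary, or may be restricted to those defining the facets of $\ch(P)$.

\item \textsc{Convex functions.} Given a piecewise-linear convex function on a polytope and a list of affine functions below it, we select $k$ of them whose maximum has at most $1+\delta$ times the least possible $L_p$ distance to the function (Section~\ref{sec:search}).
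\end{enumerate}
The analysis has two main ingredients.
\begin{enumerate}[label=(\Roman*)]
\item \textsc{Shifting with varying norms.} The affine functions below a convex function carry a natural metric, whose local norm changes arbitrarily over large distances. We cut this space into clusters of bounded complexity, rarely separating nearby points. To do so, we randomly round first the local norm and then the point (Section~\ref{sec:shift}).

\item \textsc{Exchange theorem.} Any two solutions can be divided into groups of constant size with the following property: every way of choosing one side in each group is almost as good, in $L_p$, as the pointwise worse of the two solutions (Section~\ref{sec:exchange}). In place of the triangle inequality, we use the fact that two dissimilar pieces interact only near the boundary of a convex region, and such a zone has small volume.
\end{enumerate}

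Several of the underlying ideas are borrowed. The outline of the analysis follows~\cite{FRS}: keep certain pairs together as a fallback, pass to a net, partition at random, and balance the parts. Shifted grids go back to Hochbaum and Maass~\cite{HM}. Our metric is that of Thompson~\cite{Tho}, a relative of the Hilbert metric, whose use in convex approximation is developed in~\cite{AM,VW}. The qualitative reason behind (I) is that ellipsoids form a homogeneous space of a Lie group, and such spaces have finite asymptotic dimension~\cite{CaGo}. Lemmas~\ref{lem:section} and~\ref{lem:overlap} are variants of standard facts about Macbeath regions~\cite{BL} and sections of convex functions~\cite{CaGu}. Lemma~\ref{lem:serve} is a good-$\lambda$ argument in the sense of Burkholder and Gundy~\cite{BuGu}. We prove all of these statements directly.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|l|l|}
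\hline
Error & Dimension & Guarantee & Ref\\
\hline\hline
Maximum over directions & $2$ & exact & \cite{AH}\\
Maximum over directions & fixed $d$ & logarithmic factor in the size & \cite{Cla}\\
\hline
Mean width & $2$ & exact & \cite{BDDG}\\
Mean width, $L_p$-error & fixed $d$ & $k$ points, $1+\delta$ times the optimal error & Theorem~\ref{thm:kernel}\\
\hline
Excess volume & $2$ & exact & \cite{ACY}\\
Excess volume & fixed $d$ & worst-case bounds & \cite{RSW,LR}\\
Excess volume & fixed $d$ & $k$ facets, $1+\delta$ times the optimal error & Theorem~\ref{thm:volume}\\
\hline
\end{tabular}
\caption{Earlier and new guarantees for simplifying a convex hull.}
\label{tab:results}
\end{table}

\paragraph{Summary.}
For these integral measures of error, the best approximation of a given convex hull can be computed to any fixed relative accuracy in every fixed dimension; see Table~\ref{tab:results}. The exponent of the running time is $2^{O(\delta^{-1}\log\delta^{-1})}$, so the result concerns approximability rather than practical speed. Our bounds are not uniform in $p$, and we make no claim for $p=\infty$.

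\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. Let $f:\Omega\to\R$ be continuous and convex. Integrals are over $\Omega$ with respect to volume, unless stated otherwise. Constants hidden by $O(\cdot)$ depend only on $d$ and $p$. Put $m=d+1$, the dimension of the space of affine functions on $\R^d$.

We use two classical facts. First, a convex body $S$ with centroid at the origin satisfies $-S\subseteq dS$. Second, there is the \emph{packing bound}: in an $m$-dimensional normed space, a subset of a ball of radius $r$ whose pairwise distances exceed $r'$ has at most $(1+2r/r')^m$ elements.

\begin{definition}
A \emph{minorant} is an affine function $\ell$ with $\ell\le f$ on $\Omega$. Its \emph{gap} is the nonnegative convex function $g_\ell=f-\ell$. For a finite nonempty family $A$ of minorants, possibly with repetitions, let $g_A=\min_{\ell\in A}g_\ell$ and $\cost(A)=\int g_A^p$.
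\end{definition}

\paragraph{Comparing affine functions.}
Let $\Dom$ be the set of affine functions $\varphi$ with $\varphi<f$ everywhere on $\Omega$. For $\varphi,\psi\in\Dom$ and any affine function $\xi$, define
\[
 \rho(\varphi,\psi)=\max_{\Omega}\ \max\Bigl\{\frac{f-\varphi}{f-\psi},\frac{f-\psi}{f-\varphi}\Bigr\},
 \qquad
 \|\xi\|_\varphi=\max_\Omega\frac{|\xi|}{f-\varphi}.
\]
Then $\ln\rho$ is a metric and $\|\cdot\|_\varphi$ is a norm. Since $\frac{\varphi-\psi}{f-\varphi}=\frac{f-\psi}{f-\varphi}-1$, we have, for $\eta\in(0,1]$,
\begin{equation}\label{eq:norms}
 \|\xi\|_\psi\le\rho(\varphi,\psi)\|\xi\|_\varphi,\qquad
 \|\varphi-\psi\|_\varphi\le\rho(\varphi,\psi),\qquad
 \rho(\varphi,\psi)>1+\eta\ \Longrightarrow\ \|\varphi-\psi\|_\varphi>\eta/2 .
\end{equation}
For minorants $\ell,\ell'$ and $t>0$, let $\rho_t(\ell,\ell')=\rho(\ell-t,\ell'-t)$. This is the least factor within which $g_\ell+t$ and $g_{\ell'}+t$ agree on $\Omega$. It is continuous and nonincreasing in $t$. A family of minorants is \emph{$\eta$-separated at scale $t$} if $\rho_t>1+\eta$ for every two of its members.

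\begin{definition}[Site, section, deep point]
A \emph{site} is a pair $(\ell,t)$, where $\ell$ is a minorant, $t>0$, and $\min_\Omega g_\ell\le t$. Its \emph{scale} is $t$, and its \emph{position} is $\ell-t\in\Dom$. Its \emph{section} is the convex body
\[
  S(\ell,t)=\{x\in\Omega \mid g_\ell(x)\le3t\},
\]
and its \emph{weight} is $t^p\vol S(\ell,t)$. A point $y$ of a convex body $S$ is \emph{$\beta$-deep} in $S$ if $y+\beta(y-z)\in S$ for all $z\in S$.
\end{definition}

\begin{lemma}\label{lem:section}
Let $(\ell,t)$ be a site with section $S$, and let $\beta\in(0,1]$.
\begin{enumerate}[label=(\roman*),nosep]
\item For $\lambda\ge1$, we have $\vol\{g_\ell\le\lambda t\}\le\lambda^d\vol S$.
\item The points of $S$ that are not $\beta$-deep have volume at most $dm\beta\vol S$.
\item If $y$ is $\beta$-deep in $S$, and $\ell'$ is a minorant with $g_{\ell'}(y)\le3t$, then $g_{\ell'}+t\le(19/\beta)(g_\ell+t)$ on all of $\Omega$.
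\end{enumerate}
In particular, if a point is $\beta$-deep in the sections of two sites $(\ell,t)$ and $(\ell',t)$, then $\rho_t(\ell,\ell')\le19/\beta$.
\end{lemma}

\begin{proof}
(i) Choose $x_0$ with $g_\ell(x_0)\le t$. If $g_\ell(x)\le\lambda t$, then $x'=x_0+(x-x_0)/\lambda$ has $g_\ell(x')\le2t$ by convexity, so $x'\in S$.

(ii) Put the centroid of $S$ at the origin. We may assume that $m\beta<1$. For $y\in(1-m\beta)S$ and $z\in S$,
\[
 (1+\beta)y-\beta z\in\bigl((1+\beta)(1-m\beta)+d\beta\bigr)S\subseteq S.
\]
So all of $(1-m\beta)S$ is $\beta$-deep, and its volume is at least $(1-dm\beta)\vol S$.

(iii) The function $\xi=3t+\ell-\ell'=3t-g_\ell+g_{\ell'}$ is affine, nonnegative on $S$, and at most $6t$ at $y$. For $z\in S$, the point $y$ is a convex combination of $z$ and $y+\beta(y-z)$ in which $z$ has coefficient $\beta/(1+\beta)$. Hence $\xi(z)\le6t(1+1/\beta)$, and so $|\ell-\ell'|\le9t/\beta$ on $S$.

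Now take any $x\in\Omega$, set $\lambda=1+g_\ell(x)/t$, and let $x'\in S$ be as in (i). Since $x=\lambda x'-(\lambda-1)x_0$,
\[
  g_{\ell'}(x)-g_\ell(x)=(\ell-\ell')(x)\le18\lambda t/\beta=(18/\beta)(g_\ell(x)+t).\qedhere
\]
\end{proof}

Many sections may share a point, but only a few separated ones can share a deep point. This gives the following bound.

\begin{lemma}\label{lem:overlap}
Let $\eta,\kappa\in(0,1]$, let $Y\subseteq\Omega$ be measurable, and let $N$ be a finite family that is $\eta$-separated at scale $t$. Suppose that, for each $\ell\in N$, the pair $(\ell,t)$ is a site and $Y$ contains at least a $\kappa$ fraction of the volume of $S(\ell,t)$. Then
\[
  \sum_{\ell\in N}\vol S(\ell,t)\le\Bigl(\frac{2}{\eta\kappa}\Bigr)^{O(1)}\vol Y.
\]
\end{lemma}

\begin{proof}
Set $\beta=\kappa/(2dm)$ and $R=19/\beta$. By Lemma~\ref{lem:section}(ii), the $\beta$-deep points of $S(\ell,t)$ that lie in $Y$ make up at least a $\kappa/2$ fraction of that section.

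Fix a point, consider the members of $N$ in whose sections it is $\beta$-deep, and let $\ell_0$ be one of them. Each of them satisfies $\rho_t(\ell,\ell_0)\le R$. By~\eqref{eq:norms}, in the norm $\|\cdot\|_{\ell_0-t}$ they lie within distance $R$ of $\ell_0$ and have pairwise distances greater than $\eta/(2R)$. So there are at most $J=(1+4R^2/\eta)^m$ of them. The sum is therefore at most $(2J/\kappa)\vol Y$.
\end{proof}

\section{Shifting in the space of affine functions}\label{sec:shift}

Fix $R\ge2$ and $\gamma\in(0,1)$. We assign a random label to every $\varphi\in\Dom$, so that two functions with $\rho\le R$ get different labels with probability at most $\gamma$. A single grid will not do, because $\|\cdot\|_\varphi$ varies with $\varphi$. We therefore first choose a basis adapted to this norm, in such a way that nearby functions are likely to choose the same basis.

\paragraph{Setup.}
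Let $\gamma'=\gamma/(2m^2)$ and $T=R^{1/\gamma'}$. To \emph{round} a number \emph{with mesh $\mu$} is to round it down to the grid $\theta+\mu\mathbb{Z}$, where $\theta$ is uniform in $[0,\mu)$. Each rounding step below has its own independent offset $\theta$, shared by all $\varphi$. Two numbers that differ by at most $\gamma'\mu$ are rounded differently with probability at most $\gamma'$. Fix a basis $e_1,\dots,e_m$ of the affine functions, and let $E_i$ be the span of $e_1,\dots,e_i$.

\paragraph{The construction.}
Given $\varphi$, we construct $v_1,\dots,v_m$ such that $v_1,\dots,v_i$ is a basis of $E_i$ and
\begin{equation}\label{eq:basis}
 \Lambda_i^{-1}\max_{j\le i}|z_j|\le\Bigl\|\sum_{j\le i}z_jv_j\Bigr\|_\varphi\le\Lambda_i\max_{j\le i}|z_j|
 \qquad\text{for all }z\in\R^i .
\end{equation}
The constants do not depend on $\varphi$. They are given by
\[
 \Lambda_0=1,\qquad \mu_i=2RT\Lambda_{i-1}/\gamma',\qquad \nu_i=T+\Lambda_{i-1}\mu_i,\qquad \Lambda_i=\Lambda_{i-1}(1+\nu_i).
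\]
Step $i$ has two stages.
\begin{enumerate}[label=(\Roman*)]
\item Let $w$ minimize $\|w\|_\varphi$ over $e_i+E_{i-1}$, with ties broken by a fixed rule. Round $\ln\|w\|_\varphi$ with mesh $\ln T$, call the result $\ln r$, and set $u=w/r$. Then $1\le\|u\|_\varphi\le T$.
\item Write $u=e_i/r+\sum_{j<i}y_jv_j$. Round each $y_j$ with mesh $\mu_i$ to get $\hat y_j$, and set $v_i=e_i/r+\sum_{j<i}\hat y_jv_j$.
\end{enumerate}
By induction $\|v_i\|_\varphi\le\nu_i$, which gives the upper bound in~\eqref{eq:basis}. The distance from $v_i$ to $E_{i-1}$ is $\|u\|_\varphi\ge1$. So $\xi=\sum_{j\le i}z_jv_j$ satisfies $|z_i|\le\|\xi\|_\varphi$, and hence $\|\xi-z_iv_i\|_\varphi\le(1+\nu_i)\|\xi\|_\varphi$. The lower bound follows by induction.

Finally, round the coordinates of $\varphi$ itself in the basis $v_1,\dots,v_m$, with mesh $\Lambda=R\Lambda_m/\gamma'$. The \emph{label} of $\varphi$ is the list of all the rounded values. It determines the basis. As $\Lambda$ is a polynomial in $R$, $T$ and $1/\gamma'$ that depends only on $m$, we have $\Lambda=R^{O(1/\gamma)}$.

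\begin{lemma}\label{lem:shift}
The random labeling has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\rho(\varphi,\psi)\le R$, then $\varphi$ and $\psi$ have different labels with probability at most $\gamma$.
\item Consider the sites whose positions have one given label. Their scales differ by a factor of at most $2\Lambda^2$. For every $t$ and $\eta\in(0,1]$, a set of such sites of scale $t$ whose minorants are $\eta$-separated at scale $t$ has at most $(1+4\Lambda^2/\eta)^m$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at most $2m^2$ rounding steps. Consider one of them, condition on the earlier offsets, and suppose that $\varphi$ and $\psi$ have agreed so far. It is enough to show that the two numbers being rounded differ by at most $\gamma'$ times the mesh.

In stage (I) they differ by at most $\ln R$, by~\eqref{eq:norms}. In stage (II) the value $r$ is common to both. So the difference of the two vectors $u$ lies in $E_{i-1}$, and its $\varphi$-norm is at most $T+RT\le2RT$. By~\eqref{eq:basis}, its coordinates are at most $2RT\Lambda_{i-1}=\gamma'\mu_i$ in absolute value. In the final stage $\|\varphi-\psi\|_\varphi\le R$, so the coordinates differ by at most $R\Lambda_m=\gamma'\Lambda$.

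(ii) Let $|\cdot|$ be the maximum norm in the basis determined by the label. It is within a factor $\Lambda$ of $\|\cdot\|_\varphi$ for each $\varphi$ with that label. For a site $(\ell,t)$, the constant function $1$ has norm
\[
  \|1\|_{\ell-t}=1/(t+\min g_\ell)\in[1/(2t),\,1/t].
\]
This bounds the ratio of the scales. Next, all positions with the label are within $|\cdot|$-distance $\Lambda$ of each other, while separated ones are more than $\eta/(2\Lambda)$ apart by~\eqref{eq:norms}. The packing bound completes the proof.
\end{proof}

\section{Exchanging the pieces of two solutions}\label{sec:exchange}

Let $A$ and $B$ be finite nonempty families of minorants. We regard all their members as distinct objects, even when they are equal as functions. For $x\in\Omega$, let $a(x)\in A$ and $b(x)\in B$ be the members with the smallest gap at $x$, with ties broken by a fixed order. Put
\[
  e=\max(g_A,g_B).
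\]
For a set of pairs $M\subseteq A\times B$, define
\[
  g_M(x)=\min_{(a,b)\in M}\max\bigl(g_a(x),g_b(x)\bigr)\ \ge\ e(x),
\]
with $g_\emptyset=\infty$. Any family that contains a member of each pair of $M$ has gap at most $g_M$. For a partition $\Pi$ of $A\cup B$, we write $g_\Pi$ for $g_M$, where $M$ consists of all pairs in $A\times B$ that lie within one part. Our task is to find a partition into small parts for which $g_\Pi$ is close to $e$.

We first show that a large value of $g_M$ at one point forces large values on a set of substantial volume.

\begin{lemma}\label{lem:spread}
Let $M\neq\emptyset$, let $\ell$ be a minorant, and let $S\subseteq\Omega$ be a convex body on which $g_\ell\le\alpha'$. Suppose that $g_M(x)-g_\ell(x)>\alpha>0$ for some $x\in S$. Then $g_M>\alpha/2$ on at least a $\theta^d$ fraction of $S$, where $\theta=\alpha/(2\alpha+2\alpha')$.
\end{lemma}

\begin{proof}
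Form $H$ by taking from each pair of $M$ the member with the larger gap at $x$. Then $g_H\le g_M$, with equality at $x$. The function $u=g_H-g_\ell=\min_{h\in H}(\ell-h)$ is concave. It is at least $-\alpha'$ on $S$, and it exceeds $\alpha$ at $x$. So on $x+\theta(S-x)\subseteq S$ we have $g_M\ge u>(1-\theta)\alpha-\theta\alpha'=\alpha/2$.
\end{proof}

\subsection{Serving points by similar pairs}

Let $\beta_0=1/(2dm)$ and $c_1=38/\beta_0$. The \emph{core} of a section is the set of its $\beta_0$-deep points. By Lemma~\ref{lem:section}, the core has at least half the volume of the section, and for all minorants $\ell,\ell'$,
\begin{equation}\label{eq:core}
 g_\ell(x)\le t\ \text{ and }\ g_{\ell'}(y)\le t\text{ for some $y$ in the core of }S(\ell,t)
 \quad\Longrightarrow\quad g_{\ell'}(x)\le c_1t .
\end{equation}

Let $\Gamma\ge c_1$ be a constant, to be fixed in the next proof. A pair $(a,b)\in A\times B$ \emph{serves} $x$ \emph{at scale} $t>0$ if
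\[
  g_a(x)\le t,\qquad g_b(x)\le t,\qquad\text{and}\qquad\rho_t(a,b)\le\Gamma .
\]
It then serves $x$ at all larger scales. Let $\tau(x)$ be the infimum of the scales at which some pair serves $x$. By continuity, $x$ is served at scale $t>0$ if and only if $\tau(x)\le t$. The function $\tau$ is bounded, since $\rho_t\le2$ once $t$ exceeds all the gaps.

\begin{lemma}\label{lem:serve}
For a suitable $\Gamma=O(1)$, we have $\int\tau^p\le2c_1^p\int e^p$.
\end{lemma}

\begin{proof}
Fix $t>0$, and let $X=\{\tau>c_1t\}\cap\{e\le t\}$. Take $x\in X$ and $\ell\in\{a(x),b(x)\}$, so that $g_\ell(x)\le t$. If some pair served a point of the core of $S(\ell,t)$ at scale $t$, then by~\eqref{eq:core} it would serve $x$ at scale $c_1t$. Hence this core lies in $\{\tau>t\}$.

Choose maximal subfamilies $N^A\subseteq\{a(x)\mid x\in X\}$ and $N^B\subseteq\{b(x)\mid x\in X\}$ that are $1$-separated at scale $t$. Lemma~\ref{lem:overlap}, applied to each of them, gives
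\[
  \sum_{\ell\in N^A\cup N^B}\vol S(\ell,t)\le c_2\vol\{\tau>t\},
\]
where $c_2$ depends only on $d$, and in particular not on $\Gamma$.

For $x\in X$, maximality provides $\bar a\in N^A$ and $\bar b\in N^B$ with $\rho_t(\bar a,a(x))\le2$ and $\rho_t(\bar b,b(x))\le2$. Both have gap at most $3t$ at $x$, so $x$ lies in both sections. Suppose that $x$ were $(19/\Gamma)$-deep in both. Then $\rho_t(\bar a,\bar b)\le\Gamma$, and $(\bar a,\bar b)$ would serve $x$ at scale $3t\le c_1t$, which is impossible. So every point of $X$ fails to be $(19/\Gamma)$-deep in one of these sections. By Lemma~\ref{lem:section}(ii),
\[
  \vol X\le(19\,dm\,c_2/\Gamma)\vol\{\tau>t\}.
\]
We now fix $\Gamma=\max(c_1,\,38\,dm\,c_2c_1^p)$. For all $t>0$, we get
\[
  \vol\{\tau>c_1t\}\le\vol\{e>t\}+\tfrac12c_1^{-p}\vol\{\tau>t\}.
\]
Integrating against $pt^{p-1}dt$ yields $c_1^{-p}\int\tau^p\le\int e^p+\frac12c_1^{-p}\int\tau^p$. The claim follows because $\int\tau^p$ is finite.
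\end{proof}

\subsection{A matching that loses a constant factor}

One minorant may belong to many serving pairs. We now extract disjoint pairs that do almost as well.

Let $D$ be any number greater than $\int e^p$, and define $t_0>0$ by $t_0^p\vol\Omega=D$. For the rest of this section, scales are restricted to the values $t_0,2t_0,4t_0,\dots$. Let $\bar\tau=\max(\tau,t_0)$, so that $\int\bar\tau^p=O(D)$. Summing a geometric series at each point shows that every measurable $u\ge0$ satisfies
\begin{equation}\label{eq:dyadic}
  \sum_t t^p\vol\{u>t\}\le2\int u^p .
\end{equation}

Start with $M=\emptyset$, and perform one round for each scale $t$, in increasing order. In round $t$, as long as there is a point $x$ with $\tau(x)\le t$ and $g_M(x)>4\Gamma t$, add to $M$ a pair $(a,b)$ that serves $x$ at scale $t$. We call $(a,t)$ and $(b,t)$ the \emph{matching sites} of this pair.

\begin{lemma}\label{lem:matching}
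The process adds finitely many pairs, and its output $M$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The pairs of $M$ are disjoint. The members of $A$ matched in round $t$ are $1$-separated at scale $t$, and so are the members of $B$ matched in that round.
\item $g_M\le8\Gamma\bar\tau$.
\item The matching sites have total weight $O(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $(a,b)$ is added in round $t$ because of the point $x$, and that $(a',b')$ was added at any earlier time. Then $\rho_t(a',b')\le\Gamma$. If $\rho_t(a,a')\le2$, then $g_{a'}(x)+t\le4t$ and $g_{b'}(x)+t\le4\Gamma t$, contrary to $g_M(x)>4\Gamma t$. So $\rho_t(a,a')>2$, and symmetrically $\rho_t(b,b')>2$. This proves (i) and finiteness.

(ii) After round $t$, we have $g_M\le4\Gamma t$ on $\{\tau\le t\}$. The least scale that is at least $\bar\tau(x)$ is at most $2\bar\tau(x)$.

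(iii) Let $(a,b)$, $t$ and $x$ be as in (i), and let $y$ be in the core of $S(a,t)$ or of $S(b,t)$. Suppose that $\bar\tau(y)\le t/(8\Gamma)$. Then there is a scale $t'$ with $\bar\tau(y)\le t'\le t/(4\Gamma)$. Round $t'$ precedes round $t$, and it leaves $g_M(y)\le t$. By~\eqref{eq:core}, we then had $g_M(x)\le c_1t\le4\Gamma t$ before $(a,b)$ was added, a contradiction.

So both cores lie in $\{8\Gamma\bar\tau>t\}$. By (i) and Lemma~\ref{lem:overlap}, the matching sites of scale $t$ have total weight $O(t^p\vol\{8\Gamma\bar\tau>t\})$. Now sum over $t$ using~\eqref{eq:dyadic}.
\end{proof}

\subsection{Constructing the partition}

We shall keep each pair of $M$ inside one part. This ensures $g_\Pi\le g_M$ whatever else happens, and so we can afford to fail on a small portion of $\Omega$.

\paragraph{Critical points and nets.}
Let $\eta\in(0,1/2)$ be a parameter. Let $t(x)$ be the least scale that is at least $g_M(x)$. By Lemma~\ref{lem:matching}(ii),
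\begin{equation}\label{eq:budget}
  \int g_M^p\le\int t(x)^p\,dx=O(D).
\end{equation}
A point $x$ is \emph{critical} if $g_M(x)>e(x)+\eta\,t(x)$. For each scale $t$, let $N_t^A$ be a maximal subfamily of
\[
  \{a(x)\mid x\text{ is critical and }t(x)=t\}
\]
that is $\eta$-separated at scale $t$. Define $N_t^B$ in the same way. For $\ell\in N_t^A\cup N_t^B$, the pair $(\ell,t)$ is a site, because $e(x)\le t(x)$. We call it a \emph{net site}.

By maximality, each critical $x$ with $t(x)=t$ has \emph{representatives} $\bar a\in N_t^A$ and $\bar b\in N_t^B$ with $\rho_t(\bar a,a(x))\le1+\eta$ and $\rho_t(\bar b,b(x))\le1+\eta$. They satisfy
\begin{equation}\label{eq:reps}
  \max\bigl(g_{\bar a}(x),g_{\bar b}(x)\bigr)\le e(x)+2\eta t\le3t .
\end{equation}

\begin{lemma}\label{lem:weight}
The net sites and the matching sites have total weight at most $WD$, where $1\le W=\eta^{-O(1)}$.
\end{lemma}

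\begin{proof}
For a net site $(\ell,t)$, there is a critical point $x\in S(\ell,t)$ with $g_M(x)-g_\ell(x)\ge g_M(x)-e(x)>\eta t$. By Lemma~\ref{lem:spread}, the set $Y_t=\{g_M>\eta t/2\}$ contains at least an $(\eta/8)^d$ fraction of $S(\ell,t)$. By Lemma~\ref{lem:overlap}, the net sites of scale $t$ have total weight at most $\eta^{-O(1)}t^p\vol Y_t$. Sum over $t$ using~\eqref{eq:dyadic} and~\eqref{eq:budget}, and add the bound of Lemma~\ref{lem:matching}(iii).
\end{proof}

\paragraph{Units and homes.}
A \emph{unit} is either a pair of $M$ or an unmatched member of $A\cup B$. A unit \emph{owns} all the net sites and matching sites of its members. If it owns any sites, we fix one of largest scale and call it the \emph{home} of the unit. Set
\[
  L=W/\eta,\qquad\beta=\eta/W,\qquad R=19(L\Gamma)^2/\beta,
\]
and draw the labeling of Section~\ref{sec:shift} with this $R$ and with $\gamma=\eta$. For each label, the units whose home positions have that label form one part of $\Pi$. A unit without a home is a part by itself.

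\begin{lemma}\label{lem:size}
Every part of $\Pi$ has $2^{O(\eta^{-1}\log\eta^{-1})}$ members.
\end{lemma}

\begin{proof}
Here $\Lambda=R^{O(1/\eta)}=2^{O(\eta^{-1}\log\eta^{-1})}$. By Lemma~\ref{lem:shift}(ii), the homes with one label have $O(\log\Lambda)$ different scales. The homes of scale $t$ come from four $\eta$-separated families: $N_t^A$, $N_t^B$, and the two families in Lemma~\ref{lem:matching}(i). Each family contributes at most $(1+4\Lambda^2/\eta)^m$ homes with that label, and each unit has at most two members.
\end{proof}

\paragraph{Bounding the loss.}
A minorant can be needed at many scales, but its unit has only one home. We show that the uses far below the scale of the home are negligible.

Let $(\ell,t)$ be a net site, and let $(\ell^*,t^*)$ be the home of its unit. Either $\ell=\ell^*$, or the two were matched in a round of scale at most $t^*$. In both cases
\begin{equation}\label{eq:home}
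  t\le t^*\qquad\text{and}\qquad\rho_{t^*}(\ell,\ell^*)\le\Gamma .
\end{equation}
Call the net site \emph{displaced} if $t^*>Lt$. Call a critical point $x$ \emph{lost} if, for one of its representatives $\ell$, either the site $(\ell,t(x))$ is displaced or $x$ is not $\beta$-deep in its section. Neither notion depends on the random labeling.

\begin{lemma}\label{lem:lost}
The integral of $t(x)^p$ over the lost points is $O(\eta D)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:reps}, a critical point lies in the sections of both its representatives. The points lost for not being deep therefore contribute at most $dm\beta\cdot WD=O(\eta D)$, by Lemmas~\ref{lem:section}(ii) and~\ref{lem:weight}. The other lost points contribute at most the total weight of the displaced sites.

Let $(\ell,t)$ be displaced, with home $(\ell^*,t^*)$. On $S(\ell,t)$ we have $g_\ell+t^*\le4t^*$, and so $g_{\ell^*}\le4\Gamma t^*$ by~\eqref{eq:home}. Lemma~\ref{lem:section}(i) gives $\vol S(\ell,t)\le(4\Gamma)^d\vol S(\ell^*,t^*)$. A unit has at most two members, and the sum of $t^p$ over the scales $t<t^*/L$ is at most $2(t^*)^p/L$. So the displaced sites of a unit weigh at most $4(4\Gamma)^d/L$ times as much as its home. The total over all units is $O(WD/L)=O(\eta D)$.
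\end{proof}

\begin{lemma}\label{lem:together}
If $x$ is critical and not lost, then $g_\Pi(x)\le e(x)+2\eta\,t(x)$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Let $t=t(x)$. As $x$ is $\beta$-deep in the sections of both representatives, $\rho(\bar a-t,\bar b-t)\le19/\beta$. For $\ell\in\{\bar a,\bar b\}$ with home $(\ell^*,t^*)$, we have $t^*\le Lt$, and hence
\[
  \rho(\ell-t,\ell^*-t^*)\le\rho(\ell-t,\ell-t^*)\,\rho_{t^*}(\ell,\ell^*)\le L\Gamma .
\]
So the positions of the two homes have $\rho\le R$. By Lemma~\ref{lem:shift}(i), with probability at least $1-\eta$ the minorants $\bar a$ and $\bar b$ are in the same part. In that event~\eqref{eq:reps} gives the claim.
\end{proof}

At every point, $e(x)\le g_\Pi(x)\le g_M(x)\le t(x)$. So $g_\Pi(x)^p-e(x)^p$ is always at most $t(x)^p$, and it is at most $2p\eta\,t(x)^p$ whenever $g_\Pi(x)\le e(x)+2\eta\,t(x)$. The latter inequality always holds at points that are not critical. Lemmas~\ref{lem:lost} and~\ref{lem:together}, together with~\eqref{eq:budget}, now give
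\[
  \mathbb{E}\int\bigl(g_\Pi^p-e^p\bigr)\le(2p+1)\eta\int t(x)^p\,dx+O(\eta D)=O(\eta D).
\]
Take $\eta$ to be a small constant multiple of $\delta$. Then some outcome satisfies $\int(g_\Pi^p-e^p)\le\delta D$. The bound on the size of the parts does not depend on $D$, and there are only finitely many partitions, so we may let $D$ decrease to $\int e^p$. We have proved the following.

\begin{theorem}[Exchange theorem]\label{thm:exchange}
For every $d$, $p\ge1$ and $\delta\in(0,1/2)$, there is an integer $s=2^{O(\delta^{-1}\log\delta^{-1})}$ with the following property. Let $f$ be a continuous convex function on a convex body $\Omega\subset\R^d$, and let $A$ and $B$ be finite nonempty families of minorants of $f$. Then $A\cup B$ has a partition $\Pi$ into parts of at most $s$ members such that
\[
   \int_\Omega g_\Pi^p\le(1+\delta)\int_\Omega\max(g_A,g_B)^p .
\]
\end{theorem}

\section{Approximating a convex function by local search}\label{sec:search}

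Let $\Cand$ be a finite list of \emph{candidate} minorants, and let $1\le k\le|\Cand|$. A \emph{solution} is a $k$-tuple of candidates, with repetitions allowed. Let $s$ be as in Theorem~\ref{thm:exchange}. A \emph{swap} replaces at most $s^2$ entries of a solution by other candidates.

\paragraph{The algorithm.}
Start from any solution $A$. While some swap produces a solution of cost less than $(1-\delta/k)\cost(A)$, perform that swap. Return the final solution.

\paragraph{Correctness.}
We state the main inequality for a general loss function, since Section~\ref{sec:volume} needs it in that form.

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be solutions, let $e=\max(g_A,g_B)$, and let $\Pi$ be a partition of $A\cup B$ into parts of at most $s$ members, with $g_\Pi$ finite. There are solutions $A_1,\dots,A_r$, with $r\le k$, each one swap away from $A$, such that the following holds at every $x\in\Omega$. For every nondecreasing function $c:[0,g_\Pi(x)]\to\R$,
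\[
  \sum_{j=1}^r\bigl(c(g_{A_j})-c(g_A)\bigr)\le c(g_B)-c(g_A)+c(g_\Pi)-c(e),
\]
where all the gaps are evaluated at $x$.
\end{lemma}

\begin{proof}
The \emph{imbalance} of a part is its number of members from $A$ minus its number from $B$. The imbalances lie in $[-s,s]$ and sum to zero. We merge the parts into \emph{blocks} of imbalance zero.

A part of imbalance zero is a block by itself. Take the other parts one at a time, choosing one of positive imbalance when the running sum is at most zero, and one of negative imbalance otherwise. Such a choice exists as long as parts remain. The running sum stays in $\{-s+1,\dots,s\}$, and it returns to zero if the parts run out. So some value repeats within $2s$ steps. The parts taken between its two occurrences form a block. Remove this block and start again.

Each block has at most $s^2$ members from each side, and there are at most $k$ blocks. Obtain $A_j$ from $A$ by replacing the members of $A$ in block $j$ by the members of $B$ in that block. Then $A_j$ contains a member of every pair $(a,b)$ that lies within a part, and so $g_{A_j}\le g_\Pi$.

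A block that does not contain $a(x)$ contributes at most zero to the sum. If $a(x)$ and $b(x)$ are in the same block, that block contributes at most $c(g_B)-c(g_A)$, and we are done because $g_\Pi\ge e$. Otherwise, the block of $a(x)$ contributes at most $c(g_\Pi)-c(g_A)$. The swap for the block of $b(x)$ inserts $b(x)$ and keeps $a(x)$, so it contributes at most
\[
  \min\bigl(c(g_A),c(g_B)\bigr)-c(g_A)=c(g_B)-c(e).\qedhere
\]
\end{proof}

Let $A$ be the output, let $B$ be an optimal solution, and let $\Pi$ be given by Theorem~\ref{thm:exchange}. Integrate Lemma~\ref{lem:swap} with $c(u)=u^p$. By the stopping rule, the left side is at least $-\delta\cost(A)$. Since $e^p\le g_A^p+g_B^p$,
\begin{equation}\label{eq:final}
  -\delta\cost(A)\le\cost(B)-\cost(A)+\delta\bigl(\cost(A)+\cost(B)\bigr).
\end{equation}
Hence $\cost(A)\le\frac{1+\delta}{1-2\delta}\cost(B)$.

\paragraph{Running time.}
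Suppose that $\Omega$ is a rational polytope, that $f$ is given as a maximum of rational affine functions, and that the candidates are rational. Let $N$ be the total bit length. The regions on which both $f$ and $\max_{\ell\in A}\ell$ are given by fixed affine functions subdivide $\Omega$ into polynomially many rational polytopes. On each of them, $g_A^p$ is a polynomial of degree at most $p$. By triangulating, we compute $\cost(A)$ exactly in $N^{O(1)}$ time.

In particular, every nonzero cost lies between $2^{-N^{O(1)}}$ and $2^{N^{O(1)}}$. So there are $N^{O(1)}k/\delta$ iterations, and each takes $N^{O(s^2)}$ time. Rescaling $\delta$ gives the following.

\begin{theorem}\label{thm:function}
Fix $d$ and an integer $p\ge1$. Suppose we are given a full-dimensional polytope $\Omega\subset\R^d$, a maximum $f$ of finitely many affine functions, a list $\Cand$ of minorants of $f$, and an integer $k\ge1$, all rational and of total bit length $N$. For $\delta\in(0,1/2)$, one can compute in time $N^{2^{O(\delta^{-1}\log\delta^{-1})}}$ a set $A\subseteq\Cand$ with $|A|\le k$ such that
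\[
  \int_\Omega\Bigl(f-\max_{\ell\in A}\ell\Bigr)^p\le(1+\delta)\min_{B\subseteq\Cand,\ 1\le|B|\le k}\ \int_\Omega\Bigl(f-\max_{\ell\in B}\ell\Bigr)^p .
\]
\end{theorem}

\section{Computing nearly optimal $L_p$-kernels}\label{sec:kernel}

Take $f=h_P$, and identify a point $q\in\ch(P)$ with the minorant $\langle q,\cdot\rangle$. The gap of a set $C$ is then $g_C=h_P-h_C$, which is positively homogeneous. For the unit ball $\ball$, it follows that
\[
  \int_{\ball}g_C^p=\frac{d\vol\ball}{d+p}\,\err_p(C)^p .
\]
Choose a rational polytope $\Omega$, depending only on $d$ and $\delta$, with $\ball\subseteq\Omega\subseteq(1+\delta)\ball$. By homogeneity, replacing $\ball$ by $\Omega$ increases the integral by a factor between $1$ and $(1+\delta)^{d+p}$. So Theorem~\ref{thm:function} with $\Cand=P$ minimizes $\err_p$ over the subsets of $P$ of size at most $k$, up to a factor $1+O(\delta)$.

To allow arbitrary points of $\ch(P)$, we need a short list of candidates.

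\begin{lemma}\label{lem:candidates}
Let $\ell_1,\dots,\ell_n$ be linear minorants. In polynomial time, one can compute a list of $O(n^{d+1}\delta^{-d})$ convex combinations of them, including the $\ell_i$ themselves, with the following property. For every convex combination $\ell$ of the $\ell_i$, some $\ell'$ in the list has $g_{\ell'}\le(1+\delta)g_\ell$ on all of $\Omega$.
\end{lemma}

\begin{proof}
Let $J=\lceil m^2/\delta\rceil$. List all convex combinations of at most $m$ of the $\ell_i$ whose coefficients are multiples of $1/J$. By Carath\'eodory's theorem, $\ell=\sum_i\lambda_i\ell_i$ with at most $m$ nonzero coefficients. Round all of them except the largest down to multiples of $1/J$, and add the deficit to the largest.

The deficit is at most $\delta/m$, and the largest coefficient is at least $1/m$. So the new coefficients satisfy $\lambda_i'\le(1+\delta)\lambda_i$. As gaps are nonnegative, $g_{\ell'}=\sum_i\lambda_i'g_{\ell_i}\le(1+\delta)g_\ell$.
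\end{proof}

Applying Theorem~\ref{thm:function} to either list of candidates, we obtain the following.

\begin{theorem}\label{thm:kernel}
Fix $d$, an integer $p\ge1$, and $\delta>0$. Given a finite set $P\subset\mathbb{Q}^d$ and an integer $k\ge1$, one can compute in polynomial time a set of at most $k$ points of $P$ whose $L_p$-error is at most $1+\delta$ times the minimum over all such sets. The same holds for sets of at most $k$ points of $\ch(P)$. In particular, minimizing the loss in mean width of an inscribed polytope with at most $k$ vertices admits a PTAS.
\end{theorem}

\begin{remark}
For full-dimensional $P$, we may instead use the polytope $\Omega=\{v\mid\omega_P(v)\le1\}$. The average of $g_C^p$ over this body is invariant under invertible affine maps, and Theorem~\ref{thm:function} gives a PTAS for it as well. With this choice, $C$ is an $\eps$-kernel exactly when $\max_\Omega g_C\le\eps/2$. So the kernels of~\cite{AH} correspond to the limiting case $p=\infty$.
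\end{remark}

\begin{remark}\label{rem:atoms}
Some assumption on the distribution of directions is necessary. Given a graph on $\{1,\dots,n\}$, let $P$ consist of the points $q_i=(i,i^2,i^3,i^4)$. For each edge $ij$, the nonconstant coefficients of $-(z-i)^2(z-j)^2$ give a direction in which exactly $q_i$ and $q_j$ are extreme. For the uniform distribution on these finitely many directions, a subset has error zero if and only if it is a vertex cover. So for arbitrary distributions, achieving any finite approximation factor is NP-hard already in $\R^4$.
\end{remark}

\section{Enclosing polytopes of nearly minimum excess volume}\label{sec:volume}

Let $K=\ch(P)$ be full-dimensional, and translate it so that its centroid is the origin. Write $K=\{x\mid\ell_i(x)\le1\text{ for all }i\}$, with one linear function $\ell_i$ for each facet. These \emph{facet functions} can be computed in polynomial time. We may assume that there are more than $k$ of them, as otherwise we return $K$. Throughout this section, $\delta$ is smaller than a suitable constant depending on $d$.

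\subsection{Reduction to approximating the gauge}

Take $\Omega=K$, $p=1$, and $f=\max_i\ell_i$, the gauge of $K$. By polarity, every closed halfspace containing $K$ has the form $\{\ell\le1\}$, where $\ell$ is a convex combination of facet functions. A tuple $A$ of such combinations defines the polyhedron
\[
  Q_A=\{x\mid\ell(x)\le1\text{ for all }\ell\in A\}\supseteq K .
\]
Along the ray through $x$, it extends $1/(1-g_A(x)/f(x))$ times as far as $K$ does, and it contains the whole ray if $g_A(x)\ge f(x)$. Integrating in polar coordinates, we get
\begin{equation}\label{eq:excess}
  \exc(A):=\vol(Q_A\setminus K)=\int_K\chi(g_A/f),
  \qquad\text{where}\quad\chi(u)=(1-u)^{-d}-1
\end{equation}
for $u<1$, and $\chi(u)=\infty$ for $u\ge1$. Since $\chi(u)\ge u$, and $f\le1$ on $K$,
\begin{equation}\label{eq:lower}
  \int_Kg_A\le\exc(A).
\end{equation}
The difficulty is that $\chi$ is unbounded, because a swap may open up the polytope. We avoid this by starting the search from a good solution. Put $\alpha_0=\frac14(4d+6)^{-d}$.

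\begin{lemma}\label{lem:start}
(i) For some $k_0=O(1)$, there is a tuple of at most $k_0$ facet functions with excess volume at most $(\alpha_0/8)\vol K$.

(ii) For $k\ge d+1$, restricting the halfspaces to the list of Lemma~\ref{lem:candidates} increases the minimum excess volume by a factor of at most $1+O(\delta)$.
\end{lemma}

\begin{proof}
Both claims are invariant under linear maps. We have $K\subseteq d(K\cap-K)$. So by John's theorem for $K\cap-K$, we may assume that $\ball\subseteq K\subseteq d^{3/2}\ball$.

(i) The supporting halfspaces of $K$ in a sufficiently fine net of $O(1)$ directions have the required excess volume. Each is given by a convex combination of at most $m$ facet functions. Replacing it by those functions can only shrink the intersection.

(ii) Some simplex of volume $O(1)$ contains $K$. So an optimal polytope $Q_B$ has volume $O(1)$. As it contains $\ball$, it lies in $O(1)\cdot\ball\subseteq O(1)\cdot K$. Thus $g_B/f\le1-\zeta$ for a constant $\zeta>0$. Lemma~\ref{lem:candidates} gives a tuple $B'$ of candidates with $g_{B'}\le(1+\delta)g_B$. The function $\chi$ is $O(1)$-Lipschitz on $[0,1-\zeta/2]$. Hence for $u\le1-\zeta$,
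\[
  \chi((1+\delta)u)\le\chi(u)+O(\delta u)\le(1+O(\delta))\chi(u).
\]
The claim follows from~\eqref{eq:excess}.
\end{proof}

\subsection{The algorithm}

Let $\Cand$ be the list of Lemma~\ref{lem:candidates}, or just the list of facet functions if only those are allowed. If $k\le k_0$, try all $k$-tuples. Otherwise, find the best $k_0$-tuple and pad it to $k$ entries by repetition. Starting from this solution, run the local search of Section~\ref{sec:search} with $\exc$ in place of $\cost$. The excess volume is either infinite or a rational number computable in polynomial time, so the running time is bounded as before.

\paragraph{Correctness.}
Let $A$ be the output, and let $B$ be the best $k$-tuple of candidates. Then $\exc(B)\le\exc(A)\le(\alpha_0/8)\vol K$. Let $\Pi$ be given by Theorem~\ref{thm:exchange} with $p=1$. By~\eqref{eq:lower},
\begin{equation}\label{eq:small}
  \int_K(g_\Pi-e)\le\delta\bigl(\exc(A)+\exc(B)\bigr)
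  \qquad\text{and}\qquad
  \int_Kg_\Pi\le2\int_Ke\le\frac{\alpha_0}{2}\vol K .
\end{equation}

\begin{lemma}
We have $g_\Pi\le f/2$ on $K$.
\end{lemma}

\begin{proof}
Otherwise, by homogeneity, there is a point $x\in\partial K$ with $g_\Pi(x)>1/2$. Let $\ell$ be the function of a facet through $x$. Then $g_\ell(x)=0$, and $g_\ell\le d+1$ on $K$ because $-K\subseteq dK$. By Lemma~\ref{lem:spread}, $g_\Pi>1/4$ on at least a $(4d+6)^{-d}$ fraction of $K$. So $\int_Kg_\Pi\ge\alpha_0\vol K$, contradicting~\eqref{eq:small}.
\end{proof}

On $[0,1/2]$, the function $\chi$ is $O(1)$-Lipschitz. Also, $\int_K u/f=\frac{d+1}{d}\int_K u$ for every continuous $u$ that is positively homogeneous of degree one. With~\eqref{eq:small}, this gives
\[
  \int_K\bigl(\chi(g_\Pi/f)-\chi(e/f)\bigr)=O(\delta)\bigl(\exc(A)+\exc(B)\bigr).
\]
Apply Lemma~\ref{lem:swap} at each $x\ne0$ with $c(u)=\chi(u/f(x))$, and integrate over $K$. As in~\eqref{eq:final},
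\[
  -\delta\exc(A)\le\exc(B)-\exc(A)+O(\delta)\bigl(\exc(A)+\exc(B)\bigr).
\]
So $\exc(A)\le(1+O(\delta))\exc(B)$. Combining this with Lemma~\ref{lem:start}(ii) and rescaling $\delta$, we arrive at the following.

\begin{theorem}\label{thm:volume}
Fix $d$ and $\delta>0$. Let $P\subset\mathbb{Q}^d$ be a finite set with a full-dimensional convex hull, and let $k\ge d+1$. One can compute in polynomial time a polytope $Q\supseteq P$ with at most $k$ facets such that
\[
  \vol\bigl(Q\setminus\ch(P)\bigr)\le(1+\delta)\vol\bigl(Q^*\setminus\ch(P)\bigr)
\]
for every polytope $Q^*\supseteq P$ with at most $k$ facets. The same holds if $Q$ and $Q^*$ must be intersections of facet-defining halfspaces of $\ch(P)$, provided some $k$ of these halfspaces have a bounded intersection.
\end{theorem}

\section{Conclusions}

We have shown that local search finds nearly best approximations of an arbitrary convex hull in any fixed dimension: from inside in mean width and $L_p$-error, and from outside in volume. Neither a cyclic order nor planarity is needed. They are replaced by the small volume of the boundary zone of a convex set, and Remark~\ref{rem:atoms} shows that the result fails for arbitrary measures unless $\mathrm{P}=\mathrm{NP}$.

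Two questions remain. Can the dependence on $\delta$ be moved out of the exponent of the running time? And is there a PTAS for the volume lost by an \emph{inscribed} polytope with $k$ vertices? In that problem a point is covered by $d+1$ vertices jointly, so Theorem~\ref{thm:exchange} does not apply directly.

\end{document}
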